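\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Constant intrinsic torsion in quaternionic contact geometry: an elementary proof}
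\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Conti proved that a quaternionic contact (qc) manifold carries a canonical $K$-structure, $K=\Sp(n)\h^*\ltimes(\R^{4n})^*$, whose intrinsic torsion is constant in dimension greater than seven, and is constant in dimension seven exactly when Duchemin's integrability condition holds.

We give a short proof which uses no representation theory and no earlier result on qc manifolds. It rests on the identity $d^2=0$ and a quaternionic version of Cartan's lemma. The same argument produces Conti's qc connection and its metric counterpart.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class}: 53C26, 53C10, 53C17}
\renewcommand{\thefootnote}{\arabic{footnote}}

A quaternionic contact (qc) structure on a manifold of dimension $4n+3$ is a distribution $\D$ of codimension three modelled, at each point, on the quaternionic Heisenberg algebra. Biquard \cite{Biquard} showed that for $n>1$ a compatible metric on $\D$ singles out a complement, spanned by the Reeb vector fields, and a connection. For $n=1$ the existence of Reeb fields is a genuine restriction, called integrability by Duchemin \cite{Duchemin}.

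Conti \cite{Conti} found a description that needs neither a metric nor a complement. His main theorem attaches to $\D$ a canonical structure with group $K=\Sp(n)\h^*\ltimes(\R^{4n})^*$, and states that its intrinsic torsion is constant, with the exception of the non-integrable structures in dimension seven. He goes on to show that each reduction to $\Sp(n)\h^*$ has a preferred $K$-connection.

The proof in \cite{Conti} reduces the structure group in stages. At each stage the space of intrinsic torsions is decomposed into irreducible modules, and the Bianchi identity is analysed on highest weight vectors. There are two other routes to the underlying structure equations. One is the theory of parabolic geometries \cite{CapSlovak}, where torsion is controlled by the normal Cartan connection and Kostant's theorem; see \cite{Alt}. The other is the construction of Minchev and Slov\'ak \cite{MinchevSlovak}, who apply Cartan's method of equivalence in complex index notation, taking the Reeb fields from \cite{Biquard}.

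\smallskip
In this paper we solve the structure equations directly. The equation for the contact forms $\eta^s$ defines the $K$-structure. Its exterior derivative is a linear condition on the rest of the torsion, and Proposition~\ref{prop:cartan} says that every solution of this condition is absorbed by a unique change of connection. The intrinsic torsion is thus computed without ever describing the space in which it lies. The main theorem is Theorem~\ref{thm:main}; the uniqueness in Proposition~\ref{prop:cartan} then gives the canonical connections. We do not revisit the decomposition of the full curvature or the comparison of Ricci tensors in \cite{Conti}.

The theorems are Conti's, and several ingredients of the proof are also known. Lemma~\ref{lemma:hitchin} is a pointwise form of Hitchin's lemma \cite[Lemma~6.8]{Hitchin}, proved by the usual argument on types. Proposition~\ref{prop:reeb}, and the normalization used to prove it, are due to Biquard. Our choice of complements follows Duchemin \cite[Section~2]{Duchemin}, and the use of $d^2\eta^s=0$ is common to \cite{Conti,Duchemin,MinchevSlovak}. Lemma~\ref{lemma:mixed} plays the part of the known identities for the torsion of the Biquard connection \cite{Biquard,IMV}. What we contribute is the reduction of the theorem to these few elementary steps, all of which are proved below.

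\section{Quaternionic linear algebra}
\label{sec:algebra}
In this section we introduce the group $K$ and prove the algebraic fact on which the theorem depends.

Let $V=\R^{4n}$, with its scalar product and orthogonal complex structures $J_1$, $J_2$, $J_3=J_1J_2$; the opposite sign convention is obtained by exchanging two indices. We identify $V^*$ with $V$ and $\h$ with $\Span\{1,J_1,J_2,J_3\}$. Thus $\lie{sp}(n)$ consists of the skew-symmetric endomorphisms commuting with $\h$. Let $W=\R^3$, with orthonormal basis $w_1,w_2,w_3$, and set
\[T=V\oplus W,\qquad \omega_s(X,Y)=\ip{J_sX}{Y},\qquad \Theta_0=\sum_s\omega_s\otimes w_s.\]
No summation convention is used. Denote by $G_0$ the stabilizer of $\Theta_0$ in $\GL(V)\times\GL(W)$; it consists of the pairs $(g,h)$ with $g^TJ_sg=\sum_rh_{sr}J_r$.

\begin{lemma}
\label{lemma:group}
The map $(g,h)\mapsto g$ identifies $G_0$ with $\Sp(n)\h^*$. The map $(g,h)\mapsto h$ has image $\R^+\SO(3)$ and kernel $\Sp(n)$.
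\end{lemma}
\begin{proof}
Let $(g,h)\in G_0$. Since $J_3J_1^{-1}J_2=1$,
\[g^Tg=(g^TJ_3g)(g^TJ_1g)^{-1}(g^TJ_2g)\]
lies in $\h$. Being symmetric and positive, it is a scalar $c>0$. So conjugation by $g$ is an automorphism of $\h$, acting on $\im\h$ with matrix $h/c$. The statement follows because the automorphisms of $\h$ are inner and form the group $\SO(3)$.
\end{proof}

The Lie algebra $\lie g_0$ consists of the pairs $(a,b)$ such that
\begin{equation}
\label{eqn:g0}
\omega_s(aX,Y)+\omega_s(X,aY)=\sum_rb_{sr}\,\omega_r(X,Y).
\end{equation}
It projects onto $\lie{co}(3)=\R\oplus\lie{so}(3)$ with kernel $\lie{sp}(n)$.

An element $(v_1,v_2,v_3)$ of $\Hom(W,V)$ acts on $T$ as the \emph{shear} that fixes $V$ and maps $w_r$ to $w_r+v_r$. By Lemma~\ref{lemma:group}, $G_0$ normalizes the group of shears
\[N=\{(J_1u,J_2u,J_3u)\mid u\in V\}.\]
Conti's group is $K=G_0\ltimes N$.

We shall use the algebraic fact behind the Levi-Civita connection: on a Euclidean space $E$, every $\tau\in\Lambda^2E^*\otimes E$ has the form $\tau(X,Y)=A_XY-A_YX$ for a unique $A\in E^*\otimes\lie{so}(E)$, namely
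\begin{equation}
\label{eqn:koszul}
2\ip{A_XY}{Z}=\ip{\tau(X,Y)}{Z}-\ip{\tau(Y,Z)}{X}+\ip{\tau(Z,X)}{Y}.
\end{equation}

Extend all tensors $\C$-linearly, and let $U\subset V\otimes\C$ be the $(-i)$-eigenspace of $J_1$; it satisfies $U^\perp=U$. Since $J_2+iJ_3=J_2(1-iJ_1)$, the form
\[\phi=\omega_2+i\omega_3\]
has kernel $U$. On $U$ we have $\omega_1=0$ and $\omega_3=i\omega_2$; moreover $\omega_2$ is non-degenerate there, because $J_2U=\overline U$.

\begin{lemma}
\label{lemma:hitchin}
If $\tau\in\Lambda^2V^*\otimes V$ satisfies $\sum_{\mathrm{cyc}}\omega_s(\tau(X,Y),Z)=0$ for $s=1,2,3$, then the tensor $A$ of \eqref{eqn:koszul} lies in $V^*\otimes\lie{sp}(n)$.
\end{lemma}
\begin{proof}
Let $Y,Z\in U$. The hypothesis gives $\phi(\tau(Y,Z),X)=0$ for all $X$, so $\tau(U,U)\subset U$. Hence, for $X\in U$, every term on the right of \eqref{eqn:koszul} is zero. For $X\in\overline U$, \eqref{eqn:koszul} reads
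\[2i\ip{A_XY}{Z}=\sum_{\mathrm{cyc}}\omega_1(\tau(X,Y),Z)=0.\]
Thus every $A_X$ preserves $U$, and so for real $X$ it commutes with $J_1$. Permuting the indices cyclically, it also commutes with $J_2$ and $J_3$.
\end{proof}

\begin{lemma}
\label{lemma:mixed}
Given $\tau_1,\tau_2,\tau_3\in\End V$, set $f_{sr}=J_s\tau_r+\tau_r^TJ_s$. Suppose that $f_{11}=f_{22}=f_{33}$ and $f_{sr}+f_{rs}=0$ for $r\neq s$. Then there are unique $C\in\End V$ and $A_r\in\lie{sp}(n)$ such that
\[\tau_r=J_rC-A_r,\qquad r=1,2,3.\]
\end{lemma}
\begin{proof}
Write $\tau_r=J_rC_r$. Then $f_{rr}=C_r^T-C_r$, so the differences $C_r-C_s$ are symmetric. If $J_sJ_r=J_t$, it follows that
\[0=f_{sr}+f_{rs}=J_t(C_r-C_s)+(C_r-C_s)J_t.\]
Now $\End V=\lie a\oplus J_1\lie a\oplus J_2\lie a\oplus J_3\lie a$, where $\lie a$ is the commutant of $\h$. The elements anticommuting with $J_t$ form $J_r\lie a\oplus J_s\lie a$, and the symmetric elements of $J_r\lie a$ form $J_r\lie{sp}(n)$. Therefore
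\[C_r-C_s\in J_r\lie{sp}(n)\oplus J_s\lie{sp}(n).\]
Let $J_rA_r$ be the component of $C_r-C_s$ in $J_r\lie{sp}(n)$. It is the same for both $s\neq r$, because $C_s-C_t$ has no such component. Then $C_r-C_s=J_rA_r-J_sA_s$, so $C=C_r-J_rA_r$ is independent of $r$, which proves existence. If all the $\tau_r$ vanish, then $C\in J_1\lie a\cap J_2\lie a=0$, which proves uniqueness.
\end{proof}

Let $\theta$ and $\eta=(\eta^1,\eta^2,\eta^3)$ be the projections of $T$ onto $V$ and $W$. For a $V$-valued two-form $\tau$, write $\omega_s(\tau\wedge\theta)$ for the three-form $\sum_{\mathrm{cyc}}\omega_s(\tau(X,Y),\theta(Z))$. The following is our version of Cartan's lemma.

\begin{proposition}
\label{prop:cartan}
Let $\tau\in\Lambda^2T^*\otimes V$ and $F\in\Lambda^2T^*\otimes\lie{co}(3)$ satisfy
\begin{equation}
\label{eqn:hypothesis}
\omega_s(\tau\wedge\theta)+\sum_rF_{sr}\wedge\eta^r=0,\qquad s=1,2,3.
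\end{equation}
Then there are unique $A\in T^*\otimes\lie{sp}(n)$ and $\xi\in T^*\otimes V$ such that
\[\tau=A\wedge\theta+\sum_sJ_s\xi\wedge\eta^s.\]
Moreover,
\begin{equation}
\label{eqn:F}
F_{sr}(X,Y)=\omega_s(J_r\xi(X),Y)+\omega_s(X,J_r\xi(Y)),\qquad X,Y\in V.
\end{equation}
\end{proposition}
\begin{proof}
For $X,Y\in V$, we have to solve three equations with no unknown in common:
\begin{align*}
\tau(X,Y)&=A_XY-A_YX,\\
\tau(X,w_r)&=J_r\xi(X)-A_{w_r}X,\\
\tau(w_r,w_s)&=J_s\xi(w_r)-J_r\xi(w_s).
\end{align*}
The first has a unique solution by Lemma~\ref{lemma:hitchin}, whose hypothesis is the restriction of \eqref{eqn:hypothesis} to $V$.

For the second, set $\tau_r=\tau(\cdot,w_r)|_V$. Evaluating \eqref{eqn:hypothesis} on $(X,Y,w_r)$ gives
\[F_{sr}(X,Y)=\omega_s(\tau_rX,Y)+\omega_s(X,\tau_rY)=\ip{f_{sr}X}{Y}.\]
As $F$ takes values in $\lie{co}(3)$, Lemma~\ref{lemma:mixed} provides a unique solution. This also proves \eqref{eqn:F}, since $\lie{sp}(n)$ annihilates $\omega_s$.

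In the third, write $\xi(w_r)=J_ry_r$. The right-hand side becomes $J_sJ_r(y_r+y_s)$ for $r\ne s$, and the three sums $y_r+y_s$ can be prescribed freely and determine the $y_r$.
\end{proof}

\section{The canonical $K$-structure}
\label{sec:reduction}
In this section we construct the $K$-structure and relate it to integrability.

Given a local coframe $(\theta,\eta)\colon TM\to V\oplus W$, we identify $\ker\eta$ with $V$ through $\theta$, write $\omega_s$ for $\theta^*\omega_s$, and denote by $R_r$ the vector field corresponding to $w_r$. A distribution $\D$ is a \emph{qc structure} if near each point there is a coframe with $\D=\ker\eta$ and $d\eta^s|_\D=\omega_s|_\D$. We call such coframes \emph{admissible}. They satisfy
\begin{equation}
\label{eqn:first}
d\eta^s+\sum_r\beta_{sr}\wedge\eta^r=\omega_s
\end{equation}
for some matrix of one-forms $\beta$. Its restriction $\beta^{1,0}$ to $\D$ is determined by the coframe:
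\[\beta^{1,0}_{sr}=(R_r\hook d\eta^s)|_\D.\]
Differentiating \eqref{eqn:first} gives the Bianchi identity
\begin{equation}
\label{eqn:bianchi}
d\omega_s+\sum_r\beta_{sr}\wedge\omega_r=\sum_rF_{sr}\wedge\eta^r,\qquad F=d\beta+\beta\wedge\beta.
\end{equation}

By the definition of $G_0$, admissible coframes differ exactly by functions with values in $G_0\ltimes\Hom(W,V)$. A $G_0$-valued function $(g,h)$ replaces $\beta$ with $h\beta h^{-1}-dh\,h^{-1}$. A shear $R_r\mapsto R_r+v_r$ has the effect
\begin{equation}
\label{eqn:shear}
\beta^{1,0}_{sr}\mapsto\beta^{1,0}_{sr}+J_sv_r.
\end{equation}
The qc structure is \emph{integrable} in the sense of Duchemin if at each point the $R_r$ can be chosen so that the matrix $\beta^{1,0}$ is skew-symmetric.

Let $\sigma\in V^*\otimes S^2_0W$ be the traceless symmetric part of the matrix $\beta^{1,0}$. Since $dh\,h^{-1}$ takes values in $\lie{co}(3)$, $\sigma$ transforms as a tensor under $G_0$. A shear $v$ changes it by $L(v)$, where
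\[L\colon\Hom(W,V)\to V^*\otimes S^2_0W\]
is the $G_0$-equivariant map taking $v$ to the traceless symmetric part of $(J_sv_r)$.

\begin{proposition}
\label{prop:P}
The admissible coframes for which $\sigma$ is orthogonal to $\im L$ are the local sections of a $K$-structure $P$. The tensor $\sigma$ is a function on $P$, and it vanishes identically if and only if $\D$ is integrable.
\end{proposition}
\begin{proof}
If $L(v)=0$, the three vectors $J_rv_r$ are equal, so $v\in N$. Conversely, the shear $v_r=J_ru$ adds $-u$ to each diagonal entry of $\beta^{1,0}$, and skew-symmetric terms off the diagonal. Hence $\ker L=N$.

Any admissible coframe can be sheared to make $\sigma$ orthogonal to $\im L$, and the shear is unique up to $N$. The condition is preserved by $G_0$, which acts conformally on $V$ and $W$. So the coframes in question exist locally and differ exactly by $K$-valued functions; under these, $\sigma$ transforms as a tensor.

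Finally, since $N$ can remove the trace, $\beta^{1,0}$ can be made skew-symmetric at a point if and only if $\sigma$ lies in $\im L$ there. On $P$, this means $\sigma=0$.
\end{proof}

We call $P$ the \emph{canonical $K$-structure} of $\D$.

\begin{proposition}
\label{prop:reeb}
If $n>1$, every qc structure is integrable.
\end{proposition}
\begin{proof}
By \eqref{eqn:shear}, the shear $v_r=J_r\beta^{1,0}_{rr}$ makes the diagonal of $\beta^{1,0}$ zero; we work in the resulting coframe. Regard $U$ as a subbundle of $\D\otimes\C$. Its sections lie in the kernel of $\phi=\omega_2+i\omega_3$, so the invariant formula for the exterior derivative shows that $d\phi$ restricts to zero on $U$. Recalling that $\omega_1=0$ and $\omega_3=i\omega_2$ on $U$, we obtain from \eqref{eqn:bianchi}
\[(\beta_{23}+\beta_{32})\wedge\omega_2=0\quad\text{on }U.\]
Here $\omega_2$ is non-degenerate and $\dim U=2n\geq4$, so $\beta_{23}+\beta_{32}$ vanishes on $U$. Being real, it vanishes on $\D$. Permuting the indices cyclically, we see that $\beta^{1,0}$ is skew-symmetric.
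\end{proof}

\section{$K$-intrinsic torsion}
\label{sec:torsion}
In this section we prove the main theorem.

In a local section $(\theta,\eta)$ of a $K$-structure, a connection consists of a $\lie g_0$-valued one-form $(\alpha,\beta)$ and a $V$-valued one-form $\xi$. Its torsion equals $\Theta_0$ if and only if \eqref{eqn:first} holds and
\begin{equation}
\label{eqn:second}
d\theta+\alpha\wedge\theta+\sum_sJ_s\xi\wedge\eta^s=0.
\end{equation}
The \emph{intrinsic torsion} $\Theta^K$ is the function on the $K$-structure obtained by projecting the torsion of any connection to the cokernel of the alternation map $T^*\otimes\lie k\to\Lambda^2T^*\otimes T$. Let $\Theta_0^K$ be the class of $\Theta_0$. Then $\Theta^K=\Theta_0^K$ along a local section exactly when \eqref{eqn:first} and \eqref{eqn:second} have a solution $(\alpha,\beta,\xi)$ of this kind.

\begin{lemma}
\label{lemma:solve}
Let $\D$ be integrable, and fix a local section of $P$. For every one-form $\lambda$ that extends $\frac13\tr\beta^{1,0}$, there is a unique connection with torsion $\Theta_0$ in this section such that $\tr\beta=3\lambda$. It satisfies \eqref{eqn:F}; in particular
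\begin{equation}
\label{eqn:dlambda}
d\lambda(X,Y)=\ip{X}{\xi(Y)}-\ip{\xi(X)}{Y},\qquad X,Y\in\D.
\end{equation}
\end{lemma}
\begin{proof}
On pairs $(R_r,X)$ with $X\in\D$, equation \eqref{eqn:first} prescribes $\beta|_\D=\beta^{1,0}$, which takes values in $\lie{co}(3)$ because $\sigma=0$. On pairs $(R_r,R_s)$, it has a unique solution for the skew-symmetric parts of the matrices $\beta(R_r)$, by \eqref{eqn:koszul} with $E=W$. So \eqref{eqn:first} has exactly one $\lie{co}(3)$-valued solution with trace $3\lambda$.

Lift $\beta$ to a $\lie g_0$-valued form $(\alpha_0,\beta)$, and set $\tau=-d\theta-\alpha_0\wedge\theta$. By \eqref{eqn:g0},
\[d\omega_s+\sum_r\beta_{sr}\wedge\omega_r=\omega_s\bigl((d\theta+\alpha_0\wedge\theta)\wedge\theta\bigr)=-\omega_s(\tau\wedge\theta).\]
Thus the Bianchi identity \eqref{eqn:bianchi} is precisely the hypothesis \eqref{eqn:hypothesis} of Proposition~\ref{prop:cartan}. The other lifts of $\beta$ are $\alpha=\alpha_0+A$, with $A$ taking values in $\lie{sp}(n)$, and the proposition gives a unique pair $(A,\xi)$ solving \eqref{eqn:second}. It depends linearly on $\tau$, hence is smooth. Formula \eqref{eqn:dlambda} is \eqref{eqn:F} for $r=s$.
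\end{proof}

\begin{theorem}[Conti]
\label{thm:main}
Let $\D$ be a qc structure on a manifold of dimension $4n+3$, with canonical $K$-structure $P$. The following conditions are equivalent, and they always hold when $n>1$:
\begin{enumerate}
\item $\D$ is integrable in the sense of Duchemin;
\item $\Theta^K\equiv\Theta_0^K$ on $P$;
\item the intrinsic torsion of $P$ is constant.
\end{enumerate}
In this case $P$ is the only $K$-structure that induces $\D$ and has intrinsic torsion $\Theta_0^K$.
\end{theorem}
\begin{proof}
Condition (1) holds for $n>1$ by Proposition~\ref{prop:reeb}. It implies (2), because Lemma~\ref{lemma:solve} applies to every local section of $P$. Clearly (2) implies (3).

For any connection $(\alpha',\beta',\xi')$, the $w_s$-component of the torsion on $(R_r,X)$ is $\beta^{1,0}_{sr}(X)-\beta'_{sr}(X)$. The traceless symmetric part of this matrix is $\sigma(X)$, whatever the connection. So $\sigma$ is the image of $\Theta^K$ under a fixed linear map, and (3) forces it to be constant on $P$. As $-1\in\Sp(n)$ changes the sign of $\sigma$, it is zero, and (1) follows from Proposition~\ref{prop:P}.

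Finally, a local section of a $K$-structure with intrinsic torsion $\Theta_0^K$ satisfies \eqref{eqn:first} with $\beta$ in $\lie{co}(3)$. If $\ker\eta=\D$, it is therefore admissible with $\sigma=0$, hence a section of $P$.
\end{proof}

\begin{remark}
In \cite{Conti} the $K$-structure is specified through the intrinsic torsion of the larger group $B=G_0\ltimes\Hom(W,V)$, which in the integrable case is required to be the class of $\Theta_0$. Since $\lie b$ also acts on $T/V$ as $\lie{co}(3)$, the last paragraph of the proof shows that the structure so defined is $P$.

For $n=1$, Conti allows an extra term in the module $ES^5H$, or $S^{5,1}$. This is our $(\im L)^\perp$, defined by $\sum_rJ_r\sigma_{sr}=0$ (compare \cite[Section~2]{Duchemin}). On $\R^4$ these equations are equivalent to $\sum_r\sigma_{sr}\wedge\omega_r=0$, so $\sigma$ drops out of the restriction of \eqref{eqn:bianchi} to $\D$. Lemma~\ref{lemma:hitchin} then absorbs the torsion in $\Lambda^2V^*\otimes V$, and $\Hom(W,V)$ absorbs the remaining $V$-valued torsion. Hence along $P$ the $B$-intrinsic torsion is the class of $\Theta_0-\sigma\wedge\eta$, and $P$ is Conti's structure in the non-integrable case too.
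\end{remark}

\section{Connections and curvature}
\label{sec:connections}
In this section $\D$ is integrable, and we obtain Conti's two canonical connections by choosing $\lambda$ in Lemma~\ref{lemma:solve}.

For a $K$-connection with curvature $\Omega$, let $\rho\in\Lambda^2V^*\otimes\lie g_0$ be the $\lie g_0$-component of $\Omega|_\D$. As usual, $S^2H$ stands for the $\Sp(n)\Sp(1)$-module $W$.

\begin{theorem}[Conti]
\label{thm:qc}
For every reduction $\tilde P$ of $P$ to $\Sp(n)\h^*$, there is a unique $K$-connection such that, along $\tilde P$,
\begin{enumerate}
\item the torsion is $\Theta_0$;
\item $(\tr\Omega)|_\D$ is orthogonal to $\omega_1$, $\omega_2$ and $\omega_3$.
\end{enumerate}
Given (1), condition (2) holds if and only if $\rho$ has no component isomorphic to $S^2H$.
\end{theorem}
\begin{proof}
In a local section of $\tilde P$, the connections satisfying (1) are parametrized by $\lambda$, which is free up to adding $\sum_sc_s\eta^s$. By \eqref{eqn:g0}, $\tr\alpha=2n\lambda$, so $\tr\Omega=(2n+3)\,d\lambda$. Adding $\sum_sc_s\eta^s$ to $\lambda$ adds $\sum_sc_s\omega_s$ to $d\lambda|_\D$; therefore exactly one choice satisfies (2). Both conditions are $G_0$-invariant, so these local connections agree on overlaps.

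For the last assertion, differentiate \eqref{eqn:second} and restrict to $\D$, to find
\[\rho\wedge\theta=\sum_sJ_s\xi\wedge\omega_s.\]
This equation and \eqref{eqn:F} are linear and $\Sp(n)\Sp(1)$-invariant in $(\rho,\xi|_\D)$, so they also hold for the $S^2H$-isotypic components $(\rho',\xi')$. Here $\xi'$ is the projection of $\xi|_\D$ to $\Span\{J_1,J_2,J_3\}$, and by \eqref{eqn:dlambda} condition (2) says that $\xi'=0$. In that case $\rho'$ takes values in $\lie{sp}(n)$ by \eqref{eqn:F}, and $\rho'\wedge\theta=0$. The pair symmetry of algebraic curvature tensors then places $\rho'$ in $S^2(\lie{sp}(n))$, where $\Sp(1)$ acts trivially; so $\rho'=0$. Conversely, if $\rho'=0$ then the trace of $\rho$ has no component in $S^2H$, which is (2).
\end{proof}

A metric on $\D$ is \emph{compatible} if near each point there is an admissible coframe for which $\theta|_\D$ is an isometry.

\begin{corollary}[Conti]
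Fix a compatible metric on $\D$. The sections of $P$ for which $\theta|_\D$ is an isometry and $\beta^{1,0}$ is skew-symmetric define a reduction to $\Sp(n)\Sp(1)$. It has a unique connection with torsion of the form
\[\Theta_0-\sum_sJ_s\xi\wedge\eta^s,\]
and $\xi|_\D$ is symmetric. The torsion and its covariant derivative determine the curvature up to an algebraic hyperk\"ahler curvature tensor on $V$.
\end{corollary}
\begin{proof}
The metric reduces $P$ to $\Sp(n)\Sp(1)\ltimes N$. The trace of $\beta^{1,0}$ transforms as a tensor under the first factor, and exactly one shear in $N$ removes it; this gives the reduction. A connection as in the statement is locally the same as a solution of \eqref{eqn:first} and \eqref{eqn:second} with $\lambda=0$. Lemma~\ref{lemma:solve} gives existence and uniqueness, and \eqref{eqn:dlambda} gives the symmetry.

By the first Bianchi identity, the torsion and its derivative determine the curvature up to a two-form $(a,b)$, with values in $\lie{sp}(n)+\lie{sp}(1)\subset\lie g_0$, such that $a\wedge\theta=0$ and $b\wedge\eta=0$. The first equation gives $a(w_r,w_s)=0$ and, by \eqref{eqn:koszul}, $a(X,w_r)=0$ for $X\in V$. The second gives $b|_V=0$. Thus $a$ lies in $\Lambda^2V^*\otimes\lie{sp}(n)$ and satisfies $a\wedge\theta=0$, which is the definition of an algebraic hyperk\"ahler curvature tensor.
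\end{proof}

\end{document}
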